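\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{Peak transitions in collisions of complex mKdV solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number of peaks in the amplitude of a $2$-soliton solution is determined throughout the collision for the two integrable complex mKdV equations, namely the Hirota and Sasa-Satsuma equations, at every speed ratio and relative phase angle. All points at which a peak is created or annihilated are found in closed form, and the amplitude is shown never to have more than three peaks. For the Sasa-Satsuma equation, and for the Hirota equation with speed ratio at least $2+\sqrt3$, collisions fall into five categories, which extend the three categories found by Lax for the KdV equation. Three of the four critical angles separating them are algebraic. The fourth, previously obtained only numerically, is the unique zero of an explicit function. For the Hirota equation with a smaller speed ratio, a collision can have six transitions, and the interaction profile has three peaks in a band of angles that is missing from the earlier classification.
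\end{abstract}

\keywords{mKdV, soliton, collision, interaction profile, Lax categories}
\maketitle

\section{Introduction}

When a fast soliton of the Korteweg-de Vries (KdV) equation overtakes a slow one, both waves emerge unchanged apart from a shift in position. What happens in between depends on their speed ratio $r>1$. Lax \cite{Lax} showed that the solution has two peaks at all times if $r<(3+\sqrt5)/2$. The number of peaks changes as $2\to1\to2\to1\to2$ if $(3+\sqrt5)/2<r<3$, and as $2\to1\to2$ if $r>3$. (See \cite{BKY} for interpretations of this interaction.)

The modified KdV (mKdV) equation has two integrable $U(1)$-invariant generalizations, the Hirota equation \cite{Hir73} and the Sasa-Satsuma equation \cite{SS},
\begin{align}
&u_t+24|u|^2u_x+u_{xxx}=0, \tag{H}\\
&u_t+6(u\bar u_x+3u_x\bar u)u+u_{xxx}=0. \tag{SS}
\end{align}
Both have the solitons $u=\frac12\sqrt c\,e^{i\phi_0'}\sech(\sqrt c(x-ct))$ with speed $c>0$ and an arbitrary constant phase $\phi_0'$. A collision is therefore specified by the speed ratio $r$ together with the relative phase angle $\phi\in[0,\pi]$ of the incoming waves.

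Anco, Ngatat and Willoughby \cite{ANW} obtained the position and phase shifts in these collisions. They also classified the collisions by the \emph{interaction profile}, which is $|u|$ at the moment $t=0$ of closest approach. One, two and three peaks correspond to their merge-split, bounce-exchange and absorb-emit types. They computed the sign of the convexity at the center of the profile exactly. The rest of the classification is not proved there: the boundary of the absorb-emit type is found numerically, other shapes are not excluded, and the peaks at times $t\ne0$ are not counted.

Subsequent work has treated the asymptotics of oscillatory solitons \cite{AMW}, multi-soliton formulas for a vector equation \cite{Tsu}, and the real $2$-soliton in more detail \cite{BVW,PS}. Fenchenko and Khruslov \cite{FK} found the same three types of profile numerically for another vector equation. We know of no counterpart of Lax's theorem for (H) or (SS).

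In this paper we determine the number $N(t)$ of local maxima (peaks) of $|u(t,\cdot)|$. For (SS) with any $r$, and for (H) with $r\ge2+\sqrt3$, we show that there are critical angles $0\le\phi_L\le\phi_0<\phi_c<\phi_\infty<\pi$, depending on $r$, for which $N(t)$ behaves as follows.
\begin{equation}\label{table}
\begin{array}{c|c|c}
\text{relative phase}&N(t)\text{ as $t$ increases}&N(0)\\ \hline
0\le\phi<\phi_L&2&2\\
\phi_L<\phi<\phi_0&2\to1\to2\to1\to2&2\\
\phi_0<\phi<\phi_c&2\to1\to2&1\\
\phi_c<\phi<\phi_\infty&2\to3\to2&3\\
\phi_\infty\le\phi\le\pi&3&3
\end{array}
\end{equation}
Here and below, such sequences ignore the isolated instants at which a transition takes place.

In Sec.~\ref{peaks}, we find all points where $|u|^2$ has a degenerate critical point in $x$, and we express $N(t)$ through the times at which they occur. The idea of locating transitions by algebraic relations that hold at such points goes back to Lax.

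In Sec.~\ref{real}, we treat the real mKdV equation. This is needed as a boundary case, and we claim no priority for it.

In Sec.~\ref{hirota}, we consider the Hirota equation. Besides \eqref{table}, we obtain a formula for $N(t)$ when $r<2+\sqrt3$. In that range the interaction profile has successively $2,3,1,3$ peaks as $\phi$ increases, which corrects the description in \cite{ANW}.

In Sec.~\ref{sasa}, we consider the Sasa-Satsuma equation. The two equations are compared in Sec.~\ref{compare}, where Lax's critical ratios reappear as the case $\phi=\pi/2$ of (SS). Some calculations are collected in the appendix.

\section{Peaks of complex mKdV 2-solitons}\label{peaks}

\subsection{$2$-soliton solutions}
Let the incoming solitons have speeds $c_1>c_2>0$ and phases $\phi_1,\phi_2$, with $\cos\phi=\cos(\phi_1-\phi_2)$. By scaling we put $c_1-c_2=1$. Write $k_j=\sqrt{c_j}$ and
\[
p=(k_1+k_2)^2,\quad m=(k_1-k_2)^2=\frac1p,\quad s=p+m=2\,\frac{r+1}{r-1},\quad \Delta=p-m .
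\]
Thus $s$ decreases with $r$. The values $s=6/\sqrt5,\ 2\sqrt2,\ 2\sqrt3$ correspond respectively to $r=(7+3\sqrt5)/2,\ 3+2\sqrt2,\ 2+\sqrt3$.

Let $\theta_j=k_j(x-c_jt)$, $\alpha=\theta_1+\theta_2$ and $\beta=\theta_1-\theta_2$. Up to translations, the $2$-soliton solutions \cite{Hir73,ANW} are $u=G/F$ with
\begin{equation}\label{F}
F=m\cosh\alpha+\sigma p\cosh\beta+\Delta\cos\phi,\qquad \sigma=\sqrt{\cos^2\phi+\eta\sin^2\phi},
\end{equation}
where $\eta=1$ for (H) and $\eta=m^2$ for (SS). The numerators are
\begin{align*}
G_{\rm H}&=k_1e^{i\phi_1}\cosh\theta_2+k_2e^{i\phi_2}\cosh\theta_1,\\
G_{\rm SS}&=\tfrac12\sqrt\sigma\big(k_1e^{i\phi_1}(e^{-\theta_2}+e^{\theta_2+i\nu_1})+k_2e^{i\phi_2}(e^{\theta_1}+e^{-\theta_1+i\nu_2})\big),
\end{align*}
with $\sigma\sqrt p\,e^{i\nu_1}=k_1+k_2e^{2i(\phi_2-\phi_1)}$ and $\sigma\sqrt p\,e^{i\nu_2}=k_2+k_1e^{2i(\phi_1-\phi_2)}$. Since $\sigma\ge|\cos\phi|$, we have $F>0$. In both cases $4|G|^2=FF_{xx}-F_x^2$, each side being equal to
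\[
m+p\sigma^2+2\sigma(c_2\cosh2\theta_1+c_1\cosh2\theta_2)+\Delta\cos\phi\,(\cosh\alpha+\sigma\cosh\beta).
\]
So $N(t)$ is the number of local maxima in $x$ of
\[
\rho=4|u|^2=(\ln F)_{xx}.
\]

The function $\rho$ is analytic and invariant under $(x,t)\to(-x,-t)$. Expanding $\ln F$ gives $\rho_x=-8k_2^3p^2\sigma e^{-2\theta_2}(1+o(1))$ as $x\to+\infty$, uniformly for bounded $t$ and all $\phi$. Hence critical points cannot escape to $x=\pm\infty$. It follows that $N$ is locally constant in $(\phi,t)$ unless there is a point where
\[
\rho_x=\rho_{xx}=0 .
\]
We call this a \emph{transition point}. Strict local maxima persist under perturbation, so $N$ is lower semicontinuous everywhere.

\subsection{Transition points}
Introduce the variables
\begin{gather*}
z=(\ln F)_x,\quad y=z^2,\quad \mu=y+\rho,\quad E=\Delta/F,\quad X=E\cos\phi,\quad Y=E\sin\phi,\\
\tau^2=\mu^2+4\rho^2-1,\quad J=2\mu+4\rho-s,\quad R=\tau^2-\mu J=(p-\mu)(\mu-m)-4y\rho .
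\end{gather*}
The ratios $f_j=F^{-1}\partial_x^jF$ are given by $f_1=z$, $f_2=\mu>0$ and
\[
f_3=z(\mu+2\rho)+\rho_x,\qquad f_4=\mu^2+4\mu\rho-2\rho^2+4z\rho_x+\rho_{xx}.
\]
Differentiating \eqref{F} four times, with $\alpha_x=\sqrt p$ and $\beta_x=\sqrt m$, we get $X=f_4-s\mu+1$ and
\begin{equation}\label{ab}
\begin{aligned}
E\cosh\alpha&=f_4-m\mu=X+p(\mu-m),& E\sinh\alpha&=\sqrt p\,(f_3-mz),\\
\sigma E\cosh\beta&=p\mu-f_4=-X+m(p-\mu),\quad& \sigma E\sinh\beta&=\sqrt m\,(pz-f_3).
\end{aligned}
\end{equation}

\begin{lemma}\label{crit}
At any point where $\rho_x=0$, we have $\rho_{xx}=X+R-2\rho^2$ and
\begin{equation}\label{rel}
\begin{aligned}
{\rm(H)}&:\quad \mu Y^2=\rho R,\quad \rho(s-2\mu)-2X-R=Y^2;\\
{\rm(SS)}&:\quad mY^2=\rho R,\quad \rho(s-2\mu)-2X-R=0 .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The first formula restates $X=f_4-s\mu+1$. Next put
\[
L(\zeta)=2X(\mu-\zeta)+\zeta^{-1}(\mu-\zeta)^2-(f_3-\zeta z)^2 .
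\]
Since $\sigma^2E^2=X^2+\eta Y^2$, the identity $\cosh^2-\sinh^2=1$ applied to the two lines of \eqref{ab} is equivalent to $L(m)=mY^2$ and $L(p)=p\eta Y^2$. For $\zeta=m,p$ we have $\zeta+\zeta^{-1}=s$, and so $L(\zeta)=L_0+L_1\zeta$ with
\[
L_0=2\mu X+s\mu^2-2\mu-f_3^2+y,\qquad L_1=1-2X-\mu^2+2zf_3-sy .
\]
The two conditions thus say that $(L_0,L_1)=(0,Y^2)$ for (H) and $(L_0,L_1)=(mY^2,0)$ for (SS). When $f_3=z(\mu+2\rho)$, we find $L_0+\mu L_1=\rho R$ and $L_1=\rho(s-2\mu)-2X-R$.
\end{proof}

\begin{lemma}\label{pi}
If $\phi=\pi$, there are no transition points and $N(t)=3$ for all $t$. If $\phi<\pi$, then $\rho>0$ everywhere.
\end{lemma}

\begin{proof}
A zero of $\rho$ is a critical point, so \eqref{rel} forces $\phi=0$ or $\pi$ there. For $\phi=0$ the numerator $G$ has no zeros.

For $\phi=\pi$, the zeros of $G$ are the solutions of $f=\ln(k_1/k_2)>0$, where $f=\ln(\cosh\theta_1/\cosh\theta_2)$. Now $f\to\infty$ as $x\to\pm\infty$, and $f\le0$ where $\theta_1=0$. Moreover $f_x=0$ implies $|\theta_1|\le|\theta_2|$ and hence $f\le0$. So $G$ has exactly two zeros, both simple. At any other critical point of $\rho$, Lemma~\ref{crit} gives $R=0$ and $\rho_{xx}=X-2\rho^2<0$. Each of the three intervals between the zeros therefore contains exactly one peak.
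\end{proof}

At a transition point we now have $\rho>0$ and $X=2\rho^2-R$, so $\rho(s-2\mu)-2X-R=R-\rho J$. Using $R=\tau^2-\mu J$, we can solve \eqref{rel}:
\begin{equation}\label{sol}
\begin{aligned}
{\rm(H)}&:\quad J=\frac{y\tau^2}{\mu^2},&& R=\frac{\rho\tau^2}{\mu},&& Y=\frac{\rho\tau}{\mu},&&\cot\phi=\frac{2\mu\rho-\tau^2}{\tau};\\
{\rm(SS)}&:\quad J=\frac{\tau^2}{\mu+\rho},&& R=\rho J,&& Y=\rho\sqrt{pJ},&&\cot\phi=\frac{2\rho-J}{\sqrt{pJ}} .
\end{aligned}
\end{equation}
Here $\tau^2\ge0$ because $Y^2\ge0$. We take $\tau\ge0$, and $\tau=0$ means $\phi=0$.

In terms of $\lambda=2\rho/\mu\in(0,2]$, the equations for $J$ read
\begin{equation}\label{s}
{\rm(H)}:\ s=\Big(1+\frac{5\lambda}2-\lambda^2+\frac{\lambda^3}2\Big)\mu+\frac{2-\lambda}{2\mu};\qquad
{\rm(SS)}:\ s=\frac{(1+3\lambda)\mu+\mu^{-1}}{1+\lambda/2}.
\end{equation}
The condition $\tau^2\ge0$ is $\mu^{-2}\le1+\lambda^2$. In this region the $\mu$-derivatives of the right-hand sides are at least $\lambda(3-2\lambda+\lambda^2)$ and $\lambda(3-\lambda)/(1+\lambda/2)$, so they are positive. At $\tau=0$ both right-hand sides equal $2(1+\lambda)/\sqrt{1+\lambda^2}$. Hence \eqref{s} has a unique admissible root $\mu(\lambda)$ precisely when $\lambda$ belongs to
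\[
\Lambda=\{\lambda\in(0,2]:\ 2(1+\lambda)\le s\sqrt{1+\lambda^2}\}.
\]
For $s\le2\sqrt2$, let $\lambda_-\le1$ and $\lambda_+=1/\lambda_-$ be the values giving equality. Then
\begin{equation}\label{Lambda}
\Lambda=\begin{cases}
(0,\lambda_-]\ \text{ with }\lambda_-<\frac12,& s<6/\sqrt5,\\
(0,\lambda_-]\cup[\lambda_+,2]\ \text{ with }\lambda_-\ge\frac12,& 6/\sqrt5\le s\le2\sqrt2,\\
(0,2],& s>2\sqrt2 .
\end{cases}
\end{equation}

\begin{proposition}\label{param}
Fix $r$. The transition points with $z\ge0$, taken over all $\phi$, correspond one-to-one to $\lambda\in\Lambda$. The angle $\phi(\lambda)$ is given by \eqref{sol}, and the time is
\begin{equation}\label{time}
t(\lambda)=\frac2\Delta\left(\sqrt m\,\arsinh\frac{\sqrt p\,z(\mu+2\rho-m)}{E}-\sqrt p\,\arsinh\frac{\sqrt m\,z(p-\mu-2\rho)}{\sigma E}\right),
\end{equation}
where $\mu=\mu(\lambda)$, $\rho=\lambda\mu/2$, $z=\sqrt{\mu-\rho}$ and $E^2=(2\rho^2-R)^2+Y^2$. The value $\lambda=2$ gives $x=t=0$. All other transition points are the reflections of these under $(x,t)\to(-x,-t)$.
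\end{proposition}

\begin{proof}
We have shown that a transition point gives some $\lambda\in\Lambda$. It is then determined by \eqref{ab}, and \eqref{time} follows from $\sqrt m\,\alpha-\sqrt p\,\beta=\Delta t/2$.

Conversely, let $\lambda\in\Lambda$. Define $X=2\rho^2-R$ and $Y$ by \eqref{sol}, and put $f_3=z(\mu+2\rho)$, $f_4=\mu^2+4\mu\rho-2\rho^2$. Then $E>0$, $X=f_4-s\mu+1$, and \eqref{rel} holds. By the proof of Lemma~\ref{crit}, the right-hand sides of \eqref{ab} satisfy the two hyperbolic identities. In particular $|f_4-m\mu|\ge E$ and $|p\mu-f_4|\ge\sigma E$.

We must check that these two quantities are positive. Since $(p-\mu)(\mu-m)=R+4y\rho\ge0$, we have $m<\mu<p$ unless $\tau=0$ and $\lambda=2$. In that exceptional case $\mu=1/\sqrt5=m$ and $f_4-m\mu=X>0$. Otherwise $f_4-m\mu>X\ge-E$. In all cases $p\mu-f_4>-X\ge-\sigma E$. So both quantities are positive, and \eqref{ab} defines $\alpha,\beta$ and hence $x,t$. Substitution in \eqref{F} shows that at this point $F=\Delta/E$ and $F^{-1}\partial_x^jF=z,\mu,f_3,f_4$ for $j=1,\dots,4$. Thus $\rho_x=\rho_{xx}=0$.
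\end{proof}

\subsection{Number of peaks}
The nature of a transition is governed by three functions:
\begin{equation}\label{Phi}
\begin{aligned}
{\rm(H)}&:\ \Phi_1=\lambda\mu+(1-\lambda)\frac{\tau^2}\mu,&&\Phi_2=4(1-\lambda)\mu+(3-2\lambda)\frac{\tau^2}\mu,&&\Psi=2\lambda-1;\\
{\rm(SS)}&:\ \Phi_1=\lambda\mu+J,&&\Phi_2=4(1-\lambda)\mu+J,&&\Psi=4\rho^2-J(3\mu-s).
\end{aligned}
\end{equation}
The following lemma is proved in the appendix.

\begin{lemma}\label{deriv}
At a transition point,
\begin{equation}\label{third}
\rho_{xxx}=-z\rho\,\Phi_1,\qquad \rho_{xt}=-\tfrac12\rho^2\Phi_2 .
\end{equation}
If $\tau>0$, $\lambda<2$ and $\Phi_2\neq0$, then
\begin{equation}\label{mono}
\sgn\frac{d\phi}{d\lambda}=-\sgn(\Phi_1\Phi_2),\qquad \sgn\frac{dt}{d\lambda}=\sgn(\Phi_1\Psi).
\end{equation}
\end{lemma}

Near a transition point $(x_*,t_*)$ with $z>0$ and $\Phi_1\Phi_2\ne0$, the critical points lie on a curve $t-t_*\sim-\rho_{xxx}(x-x_*)^2/(2\rho_{xt})$. As $t$ increases, a peak is therefore annihilated if $\Phi_1\Phi_2>0$ and created if $\Phi_1\Phi_2<0$. The opposite event occurs at the reflected point.

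We call an angle $\phi$ \emph{regular} if $z\Phi_1\Phi_2\ne0$ at all of its transition points. We will see that each angle corresponds to at most three values of $\lambda$, and that at most three angles are not regular.

As $\lambda\to0$ we have $\mu\to p$, $\rho\to0$, $\tau^2\to p^2-1$ and $J\to\Delta$. Hence $\phi(\lambda)\to\phi_\infty$, where
\begin{equation}\label{inf}
\cot\phi_\infty=-\sqrt{\eta(p^2-1)} .
\end{equation}
Put $h_t(a)=\sgn a$ if $|a|>|t|$, and $h_t(a)=0$ otherwise. This is a nondecreasing function of $a$.

\begin{proposition}\label{count}
If $\phi$ is regular and $t$ is not a transition time, then
\begin{equation}\label{N}
N(t)=N_\infty+\sum_{\lambda:\,\phi(\lambda)=\phi}\sgn(\Phi_1\Phi_2)\,h_t(t(\lambda)),\qquad
N_\infty=\begin{cases}2,&\phi<\phi_\infty,\\3,&\phi\ge\phi_\infty.\end{cases}
\end{equation}
Moreover, $t(\lambda)\to+\infty$ as $\lambda\to0$.
\end{proposition}

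\begin{proof}
An annihilation at time $a$ and a creation at time $-a$ together contribute $h_t(a)$. This gives \eqref{N}, with $N_\infty$ the value of $N$ for large $|t|$.

For small $\lambda$ we have $\Phi_1,\Phi_2>0$ and $\Psi<0$. By \eqref{mono}, both $\phi(\lambda)$ and $t(\lambda)$ increase as $\lambda\downarrow0$. If $t(\lambda)$ stayed bounded, so would $x$, and we would obtain a zero of $\rho$ at the angle $\phi_\infty<\pi$. This contradicts Lemma~\ref{pi}.

So for large $T$, the transitions in the half-strip $0\le\phi\le\pi$, $t>T$ form a single increasing graph asymptotic to $\phi=\phi_\infty$. On the side containing $\phi=\pi$ we have $N=3$ by Lemma~\ref{pi}. Crossing the graph with increasing $t$ annihilates a peak, so $N=2$ on the other side.
\end{proof}

\section{Real mKdV soliton collisions}\label{real}

For $\phi=0$ and $\phi=\pi$, both solutions reduce to the real mKdV $2$-soliton, with equal and opposite orientations respectively. The second case is settled by Lemma~\ref{pi}.

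When $\phi=0$, the transition points are those with $\tau=0$. These are $\lambda_-$ and, if it lies in $\Lambda$, $\lambda_+$. There $J=R=0$, $E=2\rho^2$, $\mu+2\rho=s/2$, $\Phi_1>0$ and $\Phi_2=4(1-\lambda)\mu$. Formula \eqref{time} becomes
\[
t=\frac2\Delta\big(\sqrt m\,\arsinh(\sqrt p\,a)-\sqrt p\,\arsinh(\sqrt m\,a)\big),\qquad a=\frac{z\Delta}{4\rho^2}.
\]
This function of $a\ge0$ vanishes at $a=0$ and is strictly decreasing. Passing from $\lambda_-<1$ to $\lambda_+$ interchanges the values of $\mu$ and $2\rho$. This decreases $z$ and increases $\rho$, so it decreases $a$. Hence
\begin{equation}\label{realt}
t(\lambda_-)<0,\qquad t(\lambda_-)<t(\lambda_+)\le0\quad\text{if }1<\lambda_+\le2,
\end{equation}
with $t(\lambda_+)=0$ only for $\lambda_+=2$. Proposition~\ref{count} and \eqref{Lambda} now give the following result.

\begin{theorem}\label{realthm}
For real mKdV solitons with the same orientation, $N(t)$ is always $2$ if $r<3+2\sqrt2$. It changes as $2\to1\to2\to1\to2$ if $3+2\sqrt2<r<(7+3\sqrt5)/2$, and as $2\to1\to2$ if $r>(7+3\sqrt5)/2$. For opposite orientations, $N(t)$ is always $3$.
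\end{theorem}

The upper critical ratio is the one found in \cite{ANW}.

\section{Hirota-mKdV soliton collisions}\label{hirota}

\subsection{Critical angles}
We first locate the zeros of $\Phi_1$ and $\Phi_2$ on $\Lambda$. Put $\omega=\tau^2/\mu^2=1+\lambda^2-\mu^{-2}$. For fixed $\lambda$, both $\omega$ and $s$ increase with $\mu$. By \eqref{partials} below, $s$ also increases with $\lambda$ for fixed $\mu$.

We have $\Phi_2>0$ for $\lambda<1$. The curve $\Phi_2=0$ is $\omega=4(\lambda-1)/(3-2\lambda)$, that is,
\[
\mu^{-2}=1+\lambda^2-\frac{4(\lambda-1)}{3-2\lambda}=\frac{b}{3-2\lambda},\qquad b=7-6\lambda+3\lambda^2-2\lambda^3 .
\]
It extends from $\lambda=1$ to the real root of $b$, which is less than $7/5$. Beyond this root $\Phi_2<0$. Along the curve,
\begin{equation}\label{HL}
s=\frac{2(5-2\lambda-\lambda^2)}{\sqrt{(3-2\lambda)b}},\qquad \cot\phi=\frac{4-\lambda-2\lambda^2}{2\sqrt{(\lambda-1)b}} .
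\end{equation}
Here $\mu$ increases with $\lambda$, so $s$ increases from $2\sqrt2$ to $\infty$. Thus for $s>2\sqrt2$, $\Phi_2$ changes sign exactly once on $\Lambda$, from positive to negative. We denote the angle \eqref{HL} at this point by $\phi_L$. For $s\le2\sqrt2$, the sign of $\Phi_2$ on $\Lambda$ is that of $1-\lambda$, and we put $\phi_L=0$.

The curve $\Phi_1=0$ is $\omega=\lambda/(\lambda-1)$, that is, $\mu^{-2}=d/(\lambda-1)$ with $d=\lambda^3-\lambda^2-1$. It extends from the real root of $d$, which exceeds $7/5$, to $\lambda=2$. Before this root $\Phi_1>0$. Along the curve,
\begin{equation}\label{Hw}
s=\frac{5\lambda^2-2\lambda-4}{2\sqrt{(\lambda-1)d}},\qquad \cot\phi=(\lambda-2)\sqrt{\lambda/d} .
\end{equation}
Here $4\rho^2=1+1/d$ decreases with $\lambda$. By \eqref{partials}, $s$ therefore decreases, from $\infty$ to $2\sqrt3$. So $\Phi_1>0$ for all $\lambda<2$ if $s\le2\sqrt3$. If $s>2\sqrt3$, then $\Phi_1$ changes sign exactly once, at a point $\lambda_w$ whose angle \eqref{Hw} we denote by $\phi_w$.

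At $\lambda=2$ we have $\mu=\rho=s/6$, and the angle $\phi_0=\phi(2)$ is given by
\begin{equation}\label{H0}
\cos\phi_0=\frac{12-s^2}{s\Delta}=\frac{r^2-4r+1}{\sqrt r\,(r+1)} .
\end{equation}
This is the convexity threshold of \cite{ANW}. For $s<6/\sqrt5$ we put $\phi_0=0$. For $s\le2\sqrt3$ we put $\lambda_w=2$ and $\phi_w=\phi_0$.

By \eqref{mono}, $\Lambda$ splits into at most three consecutive arcs:
\begin{equation}\label{arcs}
\begin{array}{c|c|c|c}
\text{arc}&\text{signs of }\Phi_1,\Phi_2&\phi(\lambda)&\text{present for}\\ \hline
\rm I&+,+&\text{decreases from $\phi_\infty$ to $\phi_L$}&\text{all }s\\
\rm II&+,-&\text{increases from $\phi_L$ to $\phi_w$}&s>6/\sqrt5\\
\rm III&-,-&\text{decreases from $\phi_w$ to $\phi_0$}&s>2\sqrt3
\end{array}
\end{equation}
We write $t_{\rm I}(\phi),t_{\rm II}(\phi),t_{\rm III}(\phi)$ for the time \eqref{time} on these arcs.

\subsection{Transition times}
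Two inequalities are needed. They are proved in the appendix.

\begin{lemma}\label{Hineq}
(i) If $s>6/\sqrt5$, then $\phi(\lambda)<\phi(\frac12)$ for all $\lambda>\frac12$ in $\Lambda$.
(ii) If $s>2\sqrt3$, then $t(1)<0$.
\end{lemma}

By \eqref{mono}, $t(\lambda)$ decreases from $+\infty$ for $\lambda<\frac12$, increases for $\frac12<\lambda<\lambda_w$, and decreases for $\lambda>\lambda_w$. By \eqref{realt}, the increase continues across the gap in $\Lambda$ when there is one. At the right end of $\Lambda$, we have $t(2)=0$ if $s\ge6/\sqrt5$, and $t(\lambda_-)<0$ otherwise. This has three consequences.

First, if $s\le2\sqrt3$, then $t(\lambda)$ has exactly one zero $\lambda_c$ other than $\lambda=2$. It satisfies $\lambda_c<\frac12$, and $t<0$ for $\lambda_c<\lambda<2$.

Second, if $s>2\sqrt3$, then $t_{\rm III}>0$. By Lemma~\ref{Hineq}(ii), $t(\lambda)$ has exactly two zeros other than $\lambda=2$, namely $\lambda_c<\frac12$ and $\lambda_d\in(1,\lambda_w)$. It is negative between them.

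Third, suppose that arcs I and II contain points with the same angle. By Lemma~\ref{Hineq}(i), the point on arc I has $\lambda>\frac12$, and hence
\begin{equation}\label{order}
t_{\rm I}(\phi)<t_{\rm II}(\phi).
\end{equation}

Put $\phi_c=\phi(\lambda_c)$ and $\phi_d=\phi(\lambda_d)$. By Lemma~\ref{Hineq}(i), each of $\phi_L,\phi_0,\phi_w,\phi_d$ is less than $\phi_c$, and $\phi_c<\phi_\infty$.

\begin{theorem}\label{Hthm}
For the Hirota equation, $N(t)\le3$ for all $r,\phi,t$.

(a) If $r\ge2+\sqrt3$, the collisions are classified by \eqref{table}.

(b) If $r<2+\sqrt3$, then $N(t)$ is always $2$ for $\phi<\min(\phi_L,\phi_0)$. It changes as $2\to1\to2$ for $\max(\phi_w,\phi_d)<\phi<\phi_c$, and as $2\to3\to2$ for $\phi_c<\phi<\phi_\infty$. It is always $3$ for $\phi\ge\phi_\infty$. For every $\phi<\phi_\infty$ other than $\phi_L,\phi_0,\phi_w$, and away from transition times,
\begin{equation}\label{HN}
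N(t)=2+h_t(t_{\rm I})-h_t(t_{\rm II})+h_t(t_{\rm III}),
\end{equation}
where a term is present only if $\phi$ is in the range of its arc in \eqref{arcs}. In particular, there are six transition points when $\max(\phi_L,\phi_0)<\phi<\phi_w$.
\end{theorem}

\begin{proof}
For $\phi\ge\phi_\infty$ there are no transition points, so $N=3$. For regular $\phi<\phi_\infty$ and any $r$, formula \eqref{HN} is Proposition~\ref{count} combined with \eqref{arcs}.

If the arc II term is present, so is the arc I term, and their sum is at most $0$ by \eqref{order}. If it is absent, at most one of the other two terms is present. So $N\le3$ on a dense set of $(\phi,t)$, and hence everywhere by lower semicontinuity.

In case (a), no term is present for $\phi<\phi_L$. For $\phi_L<\phi<\phi_0$ we have $t_{\rm I}<t_{\rm II}<0$. For $\phi_0<\phi<\phi_\infty$ only $t_{\rm I}$ is present, and it has the sign of $\phi-\phi_c$. This gives \eqref{table}.

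In case (b), no term is present for $\phi<\min(\phi_L,\phi_0)$. For $\max(\phi_w,\phi_d)<\phi<\phi_\infty$ only $t_{\rm I}$ is present. Its parameter satisfies $\lambda<\lambda_d$, so again $t_{\rm I}$ has the sign of $\phi-\phi_c$.
\end{proof}

\subsection{Interaction profile}
Transition points occur at $t=0$ only for $\lambda=2,\lambda_c,\lambda_d$. So $N(0)$ can change only at $\phi_0,\phi_c,\phi_d$. For $r\ge2+\sqrt3$ the values of $N(0)$ are those in \eqref{table}, which proves the three-type classification of \cite{ANW} in that range. For smaller $r$ it has to be modified.

\begin{theorem}\label{profile}
For the Hirota equation with $r<2+\sqrt3$, we have $\phi_0<\phi_d<\phi_c$. The profile $|u(0,x)|$ has
\[
\begin{array}{ll}
\text{two peaks for }0\le\phi<\phi_0,&\text{three peaks for }\phi_0<\phi<\phi_d,\\
\text{one peak for }\phi_d<\phi<\phi_c,\quad&\text{three peaks for }\phi_c<\phi\le\pi .
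\end{array}
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{Hthm}, $N(0)=3$ for $\phi>\phi_c$, and $N(0)=1$ for $\max(\phi_0,\phi_d)<\phi<\phi_c$.

At $\phi=\phi_0$ the origin is a transition point with $z=0$ and $\mu=\rho=s/6$. Formula \eqref{f6} below gives $\rho_{xxxx}=\mu(3\mu^2-1)$, which is positive because $s>2\sqrt3$. So the origin is a strict local minimum, and there are at least two peaks for all $\phi$ near $\phi_0$. This forces $\phi_d>\phi_0$. It follows that $N(0)$ is constant on $[0,\phi_0)$, where it equals $2$ by Theorem~\ref{Hthm}.

The convexity $\rho_{xx}(0,0)$ does not vanish for $\phi>\phi_0$. It is negative there, since the single peak of an even profile must be at the origin. Thus $N(0)$ is odd on $(\phi_0,\phi_d)$. Being at least $2$ and at most $3$, it equals $3$.
\end{proof}

In the band $\phi_0<\phi<\phi_d$, the third peak grows out of the trough between the two peaks of the bounce-exchange profile. This differs from the absorb-emit profile, whose side peaks arise from saddle points away from the center.

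\section{Sasa-Satsuma-mKdV soliton collisions}\label{sasa}

\subsection{Critical angles}
Here $\Phi_1>0$ everywhere, so arc III does not occur. In \eqref{s}, $s$ increases with both $\mu$ and $\lambda$. Apart from the single point with $\tau=0$ and $\lambda=2$, we have $6\mu-s=(5\mu-\mu^{-1})/(1+\lambda/2)>0$, and the equation $\tau^2=(\mu+\rho)J$ gives
\begin{equation}\label{SSrho}
\rho=\frac{s\mu-1-\mu^2}{6\mu-s},\qquad J=\frac{8\mu^2-4s\mu+s^2-4}{6\mu-s},\qquad \frac{d\rho}{d\mu}=-\frac{\Phi_1}{6\mu-s}.
\end{equation}
On each component of $\Lambda$, $\mu$ is a decreasing function of $\lambda$.

We have $\Phi_2>0$ for $\lambda<1$, and $\Phi_2/\mu$ increases with $\mu$ for fixed $\lambda$. The curve $\Phi_2=0$ is
\[
\mu^{-2}=5-2\lambda-\lambda^2,\qquad s=(6-2\lambda)\mu,\qquad 1\le\lambda<\sqrt6-1,
\]
and $\Phi_2<0$ for larger $\lambda$. Along the curve $\mu$ increases with $\lambda$, so $s$ increases from $2\sqrt2$ to $\infty$. Hence $\Lambda$ consists of arcs I and II exactly as in \eqref{arcs}, with $\phi_w=\phi_0$.

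Since $\Phi_2=6\mu-4\rho-s$, its zero is at $\mu=(4s+Q)/20$ with $Q=\sqrt{6s^2-40}$. The point $\lambda=2$ is at $\mu_0=(s+\sqrt{s^2-7})/7$. From \eqref{sol} we obtain
\begin{equation}\label{SSangles}
\cot\phi_L=(2s-Q)\sqrt{\frac{5}{32p\,(Q-s)}},\qquad \cot\phi_0=\frac{s-4\mu_0}{\sqrt{p\,(6\mu_0-s)}},
\end{equation}
for $s>2\sqrt2$ and $s>6/\sqrt5$ respectively. Otherwise these angles are defined to be $0$.

\subsection{Transition times}
We next show that $\Psi$ changes sign exactly once. The identity
\[
\Psi=(J-2\rho)^2+J(2s-5\mu)
\]
shows that $\Psi>0$ for $\mu<2s/5$. This covers all $\lambda\ge1$, because there \eqref{s} gives $\mu<3s/8$. For $\mu\ge2s/5$, write
\[
\Psi=4\rho^2-(8\mu^2-4s\mu+s^2-4)\,\frac{3\mu-s}{6\mu-s}.
\]
The first term decreases strictly with $\mu$, by \eqref{SSrho}. The two factors in the second term are nonnegative and increasing. So $\Psi$ decreases strictly with $\mu$ in this range. Finally, $\Psi<0$ as $\lambda\to0$, while $\Psi>0$ where $\tau=0$. Thus $\Psi$ changes from negative to positive at a single point $\lambda_*$, which lies on arc I and has $\mu\ge2s/5$.

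\begin{lemma}\label{SSineq}
If $s>6/\sqrt5$, then $\phi_0<\phi(\lambda_*)$.
\end{lemma}

The proof is in the appendix. We can now argue as in Sec.~\ref{hirota}, with $\lambda_*$ in place of $\frac12$. By \eqref{mono} and \eqref{realt}, $t(\lambda)$ decreases from $+\infty$ for $\lambda<\lambda_*$ and then increases to a value at most $0$. So it has exactly one zero $\lambda_c$ other than $\lambda=2$, and $\lambda_c<\lambda_*$. Put $\phi_c=\phi(\lambda_c)$.

Lemma~\ref{SSineq} gives $\phi_0<\phi_c<\phi_\infty$, and it gives $t_{\rm I}<t_{\rm II}<0$ for $\phi_L<\phi<\phi_0$. For $\phi_0<\phi<\phi_\infty$, only $t_{\rm I}$ is present, with the sign of $\phi-\phi_c$. Proposition~\ref{count} and lower semicontinuity yield the following result.

\begin{theorem}\label{SSthm}
For the Sasa-Satsuma equation, $N(t)\le3$ for all $r,\phi,t$. For every $r>1$ the collisions are classified by \eqref{table}, with $\phi_L,\phi_0$ given by \eqref{SSangles} and $\phi_\infty$ given by \eqref{inf}.
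\end{theorem}

\subsection{Interaction profile}
Transition points occur at $t=0$ only for $\phi_0$ and $\phi_c$. So the profile has two peaks for $\phi<\phi_0$, one peak for $\phi_0<\phi<\phi_c$, and three peaks for $\phi>\phi_c$. This proves the three-type classification of \cite{ANW} for all speed ratios.

Since $\cot\phi_\infty=-\sqrt{1-m^2}$, we also obtain $\phi_c<\phi_\infty<3\pi/4$ for all $r$. This bound agrees with the limit $\phi_c\approx0.712\pi$ as $r\to1$ reported in \cite{ANW}. It rules out the angle $0.85032\pi$ that is given for the saddle profile at $r=3$ in a figure caption of the arXiv version of that paper.

\section{Comparison of soliton collisions for the two equations}\label{compare}

For both equations, two peaks can persist throughout a collision only if $r\le3+2\sqrt2$, apart from the borderline case $\phi=\phi_c$. The category $2\to1\to2\to1\to2$ in \eqref{table} requires $r<(7+3\sqrt5)/2$. In that category the interaction profile is of bounce-exchange type, even though only one peak is present during two intervals of time. Likewise, the absorb-emit type contains two categories, according to whether the third peak is temporary or permanent.

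The angle $\phi_\infty$ at which the third peak becomes permanent is always smaller for (SS) than for (H). It tends to $\pi/2$ as $r\to\infty$ in both cases. As $r\to1$, it tends to $3\pi/4$ for (SS) and to $\pi$ for (H). Collisions with six transitions occur only for (H).

For (SS) with $\phi=\pi/2$, the function $F$ is proportional to $(k_1-k_2)\cosh\alpha+(k_1+k_2)\cosh\beta$. After a rescaling of time, $2\rho$ is then the KdV $2$-soliton with the same speed ratio. By \eqref{SSangles}, $\phi_0=\pi/2$ when $s=4$, and $\phi_L=\pi/2$ when $s^2=20$. These values are $r=3$ and $r=(3+\sqrt5)/2$, which are Lax's two critical ratios.

\section{Concluding remarks}

The results carry over to two other settings. First, each of the $O(n)$-invariant vector mKdV equations discussed in \cite{ANW} reduces to (H) or (SS) on any plane. So the theorems describe collisions of two vector solitons with any number of components, with $\phi$ the angle between the incoming orientation vectors. Second, the $2$-soliton bound states of the focusing nonlinear Schr\"odinger equation \cite{ZS} have the same spatial profiles as the Hirota $2$-soliton, with $t$ fixed and $\phi$ changing linearly in time. They therefore never have more than three peaks.

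One point has not been reduced to a table. For (H) with $r<2+\sqrt3$ and $\min(\phi_L,\phi_0)<\phi<\max(\phi_w,\phi_d)$, formulas \eqref{time} and \eqref{HN} determine $N(t)$, but we have not listed which orderings of $|t_{\rm I}|,|t_{\rm II}|,t_{\rm III}$ occur. It would also be interesting to bound the number of peaks in collisions of more than two solitons.

\appendix
\section{}

\subsection*{Proof of Lemma~\ref{deriv}}
From \eqref{F} we have $\partial_x^5F=sF_{xxx}-F_x$ and $F_t=\frac12F_{xxx}-\frac34sF_x$. At a transition point, the first identity and its derivative give
\begin{align}
sf_3-z&=f_5=z(y^2+10y\rho+15\rho^2)+\rho_{xxx},\label{f5}\\
sf_4-\mu&=f_6=y^3+15y^2\rho+45y\rho^2+15\rho^3+6z\rho_{xxx}+\rho_{xxxx}.\label{f6}
\end{align}
The second identity gives $2\rho_{xt}=\partial_x^3f_3=6\rho^3+3z\rho_{xxx}+\rho_{xxxx}$. Eliminating $\rho_{xxx}$ and $\rho_{xxxx}$, we get
\[
2\rho_{xt}=s(4\rho^2+\mu\rho-2\mu^2)+2\mu-3\rho+2\mu^3+9\mu^2\rho-24\mu\rho^2+4\rho^3 .
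\]
Now substitute $s=2\mu+4\rho-J$ and $1=\mu^2+4\rho^2-R-\mu J$ in this formula and in \eqref{f5}. The result is
\[
\rho_{xxx}=z(R-2\rho J-2\rho^2),\qquad 2\rho_{xt}=2\rho(\mu-2\rho)(J-2\rho)-(2\mu-3\rho)R .
\]
Together with \eqref{sol}, this proves \eqref{third}.

Next consider $d\phi/d\lambda$. For (H), use the coordinates $\mu$ and $g=2\rho$, in which
\[
s=\mu+\frac1\mu+\frac{5g}2-\frac{g^2}\mu+\frac{g^3-g}{2\mu^2},\qquad C:=\cot\phi=\frac{\mu g}\tau-\tau .
\]
The partial derivatives are
\begin{equation}\label{partials}
\begin{aligned}
s_\mu&=\frac{\Phi_1}\mu,& s_g&=2-2\lambda+\lambda^2+\frac{\tau^2}{2\mu^2}>0,\\
C_\mu&=-\frac{\mu^2\Phi_1}{\tau^3},\qquad& C_g&=\frac{\mu\big((1-\lambda)\tau^2-\lambda^2\mu^2\big)}{\tau^3}.
\end{aligned}
\end{equation}
The tangent vector $(-s_g,s_\mu)$ to a level curve of $s$ points toward increasing $\lambda$, since $\mu s_\mu+gs_g>0$. The derivative of $C$ along it is $s_\mu C_g-s_gC_\mu=\mu\Phi_1\Phi_2/(2\tau^3)$. For (SS), $\mu$ decreases with $\lambda$, and \eqref{SSrho} with $J=2\mu+4\rho-s$ gives
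\[
\frac{d}{d\mu}\,\frac{2\rho-J}{\sqrt J}=-\frac{\Phi_1\Phi_2}{(6\mu-s)J^{3/2}} .
\]
This proves the first formula in \eqref{mono}.

Finally, put $\chi=\cos\phi$. At a transition point, $\partial_x^3E=zE(4\rho-\mu)$ and $\partial_x^3\mu=\rho_{xxx}$. For (H), we have $\partial_\chi\ln F=E$, and so $\rho_{x\chi}=z\mu E\Psi$. For (SS), by \eqref{ab},
\[
\partial_\chi\ln F=E+\frac\chi\sigma E\cosh\beta=\frac{m^2(1-\chi^2)E+\chi(1-m\mu)}{\sigma^2},
\]
and therefore
\[
\rho_{x\chi}=\frac{m}{\sigma^2E}\big(mY^2z(4\rho-\mu)-X\rho_{xxx}\big)=\frac{mz\rho^2}{\sigma^2E}\,\Psi .
\]
Differentiating $\rho_x=0$ along $\Lambda$ gives $\rho_{xt}\,dt+\rho_{x\chi}\,d\chi=0$. Since $d\chi/d\lambda$ has the sign of $\Phi_1\Phi_2$, the second formula in \eqref{mono} follows. \qed

\subsection*{Proof of Lemma~\ref{Hineq}}
(i) By \eqref{arcs} it suffices to show that $\phi_w<\phi(\frac12)$. Let $c(\nu)=(1-3\nu^2)/\sqrt{5\nu^2-1}$, which is decreasing for $\nu^2>\frac15$. Then $\cot\phi_0=c(s/6)$ and $\cot\phi(\frac12)=c(\nu)$, where $\nu=\frac12\mu(\frac12)$ satisfies
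\[
s=\frac{33\nu}8+\frac3{8\nu},\qquad \nu^2>\frac15 .
\]
Hence $s<6\nu$ and $\phi_0<\phi(\frac12)$. This settles the case $s\le2\sqrt3$.

For $s>2\sqrt3$ we have $\nu^2=\frac12+\epsilon$ with $\epsilon>0$, because $\nu^2=\frac12$ gives $s^2=1521/128<12$. Then $s^2<12+18\epsilon$, $c(\nu)<0$, and
\[
c(\nu)^2=\frac{(\frac12+3\epsilon)^2}{\frac32+5\epsilon}>\frac{9\epsilon}8>\frac{s^2-12}{16}.
\]
On the other hand, \eqref{Hw} gives, at $\lambda=\lambda_w$,
\[
s^2-12-16\cot^2\phi_w=\frac{(2-\lambda)(87\lambda^3-222\lambda^2+152\lambda-16)}{4(\lambda-1)d}.
\]
The cubic factor equals $51/125$ at $\lambda=7/5$ and increases thereafter, so the right-hand side is positive. Thus $\cot\phi(\frac12)<-\frac14\sqrt{s^2-12}<\cot\phi_w$.

(ii) At $\lambda=1$ we have $y=\rho=\mu/2$, $f_4=5\mu^2/2$ and $E=\mu^2/2$. With $v=p/\mu$, formulas \eqref{ab} give
\[
\cosh\alpha=5-\frac{2m}\mu,\qquad \cosh\beta=2v-5,\qquad p\sinh\beta=\sqrt{2v}\,(v-2).
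\]
In particular $v\ge3$ and $\beta>0$. Comparison of power series shows that $3\sinh\beta<\beta(2+\cosh\beta)$. Hence
\[
p\beta>\frac{3\sqrt{2v}\,(v-2)}{2v-3}\ge\sqrt6,
\]
since the middle expression increases with $v$. Also $\cosh\alpha<5<\cosh\sqrt6$. So $\alpha<p\beta$, and $t=2\sqrt m\,(\alpha-p\beta)/\Delta<0$. \qed

\subsection*{Proof of Lemma~\ref{SSineq}}
At $\mu=2s/5$, formulas \eqref{SSrho} give
\[
\rho=\frac{6s^2-25}{35s},\qquad J=\frac{17s^2-100}{35s}>0,\qquad \lambda=\frac{6s^2-25}{7s^2}\in(0,1).
\]
This point therefore lies on arc I, and its angle $\phi'$ is at most $\phi(\lambda_*)$. The function $(s-4\mu)/\sqrt{6\mu-s}$ is decreasing in $\mu$, and $\mu_0<2s/7-1/(2s)$. Consequently
\[
\sqrt{7sp}\,\cot\phi'=\frac{10-s^2}{\sqrt{\frac{17}5s^2-20}},\qquad
\sqrt{7sp}\,\cot\phi_0>\frac{14-s^2}{\sqrt{5s^2-21}} .
\]
It remains to check that the first fraction does not exceed the second. For $10\le s^2\le14$ this follows from their signs. For $s^2>14$ it holds because $s^2-10>s^2-14>0$ and $\frac{17}5s^2-20<5s^2-21$. For $\frac{36}5<s^2<10$ it holds because $14-s^2>2(10-s^2)$ and $5s^2-21<4(\frac{17}5s^2-20)$. Hence $\phi_0<\phi'\le\phi(\lambda_*)$. \qed

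\end{document}
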